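\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\LD}{\mathbf{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\Ext}{\operatorname{Ext}}
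\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{The optimal range of twisted stability for automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randal-Williams and Wahl proved that automorphism groups in a homogeneous category are homologically stable with polynomial and abelian coefficients, provided that their spaces of destabilisations are highly connected. We find the best possible vanishing range for the relative homology groups in their theorem, as a function of all its parameters. For coefficients of degree $r$ and connectivity of slope $k$, their offset $kr$ is replaced by $\lceil 3r/2\rceil$, or by $2r$ in the presence of an abelian twist. The first of these is new already for the symmetric groups. We also disprove their conjecture that the connectivity hypothesis is necessary.
\end{abstract}

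\maketitle

Given groups $G_0\le G_1\le\cdots$ and compatible $G_n$-modules $F_n$, homological stability is the statement that the relative groups
$$H_i(G_{n+1},G_n;F_{n+1},F_n)$$
vanish once $n$ is large compared with $i$. In this paper we determine how large $n$ has to be in the general setting of Randal-Williams and Wahl \cite{RWW}.

In that setting $G_n=\Aut(A\op X^{\op n})$ for two objects of a pre-braided homogeneous category $\C$, and $F_n=F(A\op X^{\op n})$ for a functor $F$ of {\em degree $r$ at $N$} (recalled in Section~\ref{sec:systems}). If $F$ takes values in modules over the abelianisation $G_\infty^{ab}$ of $G_\infty=\bigcup G_n$, then $F_n^\circ$ denotes $F_n$ with the diagonal action of $G_n$. The hypothesis of their main theorem is that the space of destabilisations $W_n(A,X)_\bullet$ is $(\frac{n-2}{k})$-connected for all $n\ge1$. Its conclusion \cite[Thm.~A and 4.20]{RWW} is that the relative groups vanish for
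\begin{align*}
n&\ge\max(N+1,\ k(i+r))&&\text{with coefficients $F_n$, if $k\ge2$,}\\
n&\ge\max(2N+1,\ k(i+r)+k-2)&&\text{with coefficients $F_n^\circ$, if $k\ge3$.}
\end{align*}

Let $t\in G_\infty^{ab}$ be the class of the inverse of the braiding of $X\op X$, and put
$$\rho_2=\min\big(\lceil 3r/2\rceil,\ \max(r,N-1)\big),\qquad \rho_3=\min\big(2r,\ \max(r,N-1)\big).$$

\begin{Th}\label{main}
Let $\C$ be a pre-braided homogeneous category with objects $A$ and $X$, and let $k\ge2$ be an integer such that $W_n(A,X)_\bullet$ is $(\frac{n-2}{k})$-connected for all $n\ge1$. Let $r,N\ge0$.
\begin{enumerate}[\rm(i)]
\item If $F:\C\to\Z\Mod$ has degree $r$ at $N$, then $H_i(G_{n+1},G_n;F_{n+1},F_n)$ vanishes for
$$n\ge\max\big(N,\ k(i-1)+r+1,\ 2i+\rho_2\big).$$
\item If $F:\C\to\Z G_\infty^{ab}\Mod$ has degree $r$ at $N$, then $H_i(G_{n+1},G_n;F^\circ_{n+1},F^\circ_n)$ vanishes for
$$n\ge\max\big(N,\ k(i-1)+r+1,\ 3i+\rho_3\big).$$
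If $t^2-t+1$ acts invertibly on $F$, it vanishes in the range of {\rm(i)}.
\end{enumerate}
\end{Th}

Thus stabilisation is an epimorphism on $H_i$ in the stated range, and an isomorphism in the range obtained by replacing $i$ with $i+1$. No splitting of $F$ is assumed. The bounds cannot be lowered for any value of the parameters:

\begin{Th}\label{sharp}
Let $k\ge2$, $r,N\ge0$ and $i\ge1$, and let $n_0$ be either of the two maxima displayed in Theorem~\ref{main}. There are $\C$, $A$, $X$ and $F$ satisfying the hypotheses of the corresponding part of that theorem whose relative group in degree $i$ is non-zero for $n=n_0-1$.
\end{Th}

This is a statement about relative groups, that is, about surjectivity in degree $i$ and injectivity in degree $i-1$ together. We do not claim that the two resulting ranges are optimal separately. Injectivity is known to begin one step earlier in some cases \cite{Kra,Put}.

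\begin{Co}\label{comm}
In the situation of Theorem~\ref{main}\,{\rm(i)}, and for $n>k$, the relative groups $H_i(G'_{n+1},G'_n;F_{n+1},F_n)$ of the commutator subgroups vanish in the range of {\rm(ii)}. They vanish in the range of {\rm(i)} if $\C$ is symmetric and $3$ acts invertibly on $F$.
\end{Co}

Conjecture~C of \cite{RWW} is a converse to the stability theorem. It predicts that stability for all these coefficient systems forces the connectivity of $W_n(A,X)_\bullet$ to tend to infinity. This is false:

\begin{Th}\label{conj}
There is a symmetric monoidal homogeneous category, with objects $A$ and $X$, such that the groups $G_n$ are finitely presented and satisfy all the conclusions of Theorem~\ref{main} with $k=2$, while $W_n(A,X)_\bullet$ is disconnected for every $n\ge2$.
\end{Th}

Krannich \cite{Kra} extended the theorem of \cite{RWW} to modules over $E_2$-algebras, with the same range for non-split polynomial coefficients. Randal-Williams \cite{RW} showed that stability with constant coefficients can be deduced cell by cell from the case of the braid groups, and our Proposition~\ref{ss} is a twisted chain-level form of that idea. Miller--Patzt--Petersen \cite{MPP} and Putman \cite{Put} proved vanishing theorems for polynomial coefficients on spaces of destabilisations, of which our Theorem~\ref{vanishing} is a variant. These lead to ranges with offset about $\max(r,N)$, so the part of Theorem~\ref{main} involving $\max(r,N-1)$ is close to what was known. The uniform ranges of \cite{MPPRW} concern special coefficient systems and are of a different nature.

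The main new points are the offsets $\lceil 3r/2\rceil$ and $2r$, which depend on neither $N$ nor $k$, and their sharpness. The usual induction on $r$ gives up one homological degree each time the degree of $F$ drops by one. We show that, at the cost of one shift, the degree can be dropped by two for the same price (Proposition~\ref{braid}).

\subsection*{Examples}
The theorem applies to every family treated in \cite[\S5]{RWW}. For the symmetric groups and the braid groups one can take $k=2$. Stabilisation is then an epimorphism on $H_i$ for
$$n\ge\max(N,\ 2i+\lceil 3r/2\rceil).$$
For the symmetric groups, the previously known ranges were $n\ge\max(N,2i+2r)$ and $n\ge 2i+\max(r,N)$ \cite[Thm.~A$'$ and A]{Put}, with refinements by Bahran \cite{Bah} in terms of the local degree. To our knowledge no offset smaller than $2r$ was known in terms of $r$ alone.

For mapping class groups of non-orientable surfaces of genus $g$, one has $k=3$ and $n=g-3$. With coefficients of degree $r$ at $0$, the epimorphism range $g\ge 3i+3r+3$ of \cite{RWW} becomes $g\ge r+\max(3i+1,2i+3)$.

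\subsection*{Outline}
Section~\ref{sec:systems} collects properties of coefficient systems of finite degree. Section~\ref{sec:destab} proves the vanishing theorem on $W_n(A,X)_\bullet$, and Section~\ref{sec:braid} relates the groups $G_n$ to the braid groups. Theorem~\ref{main} and Corollary~\ref{comm} are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the examples establishing Theorems~\ref{sharp} and~\ref{conj}.

\section{Coefficient systems}\label{sec:systems}

In this section we restate the notion of degree in a form adapted to exact sequences. We then show that, after a change in low ranks, $N$ may be taken to be $2r+1$.

Until the end of Section~\ref{sec:proof}, $\C$ is pre-braided and locally homogeneous at $(A,X)$, and $\La$ is a commutative ring. We regard $G_n$ as a subgroup of $G_{n+1}$ via $-\op X$, and put
$$b_j=A\op X^{\op j-1}\op b_{X,X}^{-1}\in G_{j+1}\qquad(j\ge1).$$
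These elements satisfy the braid relations, and $b_j$ centralises $G_{j-1}$. In particular they define homomorphisms $\beta_n\to G_n$ from the braid groups.

\begin{Def}
A {\em system} $F$ is a sequence of $\La[G_n]$-modules $F_n$, $n\ge0$, with $G_n$-equivariant maps $\s:F_n\to F_{n+1}$ such that $b_{n+1}\s^2=\s^2$ on $F_n$. We call $n$ the {\em rank}.

The {\em shift} $\Si F$ is the system with $(\Si F)_n=F_{n+1}$ and structure maps $b_{n+1}\s$. The maps $\s$ form a natural morphism $\s_F:F\to\Si F$, with kernel $\kappa F$ and cokernel $\De F$.

A system has {\em degree $-1$ at $N$} if it vanishes in ranks $\ge N$. For $r\ge0$, it has {\em degree $r$ at $N$} if $\kappa F$ has degree $-1$ at $N$ and $\De F$ has degree $r-1$ at $N-1$.
\end{Def}

A functor $F:\C\to\La\Mod$ gives a system. The element $\phi_n=(b_{X,A}\op X^{\op n})\circ b_{A\op X^{\op n},X}$ of $G_{n+1}$ carries the upper suspension to the lower one \cite[\S4.2]{RWW}, and the hexagon axiom gives $\phi_{n+1}=\phi_nb_{n+1}^{-1}$. Hence the maps $F(\phi_n)$ identify $\s_F:F\to\Si F$ with the suspension map of \cite{RWW}, and our notion of degree agrees with \cite[Def.~4.10]{RWW}.

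For a chain complex $F$ of systems, let $\LD F$ be the mapping cone of $\s_F$.

\begin{lem}\label{criterion}
A system $F$ has degree $r$ at $N$ if and only if $H_s(\LD^jF)_m=0$ whenever $m+j-s\ge N$ and either $s\ge1$ or $j>r$.
\end{lem}

\begin{proof}
In homological degree $s$ and rank $m$, the complex $\LD^jF$ is a sum of copies of $F_{m+j-s}$. This settles the case $r=-1$.

For $r\ge0$, each of the two conditions implies that $\kappa F=H_1(\LD F)$ vanishes in ranks $\ge N$. The triangle $\kappa F[1]\to\LD F\to\De F$ then gives
$$H_s(\LD^{j+1}F)_m\cong H_s(\LD^j\De F)_m\qquad\text{for } m+j+1-s\ge N,$$
and the claim follows by induction on $r$.
\end{proof}

In particular, having degree $r$ at $N$ is preserved by increasing $r$ or $N$.

\begin{lem}\label{ses}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of systems.
\begin{enumerate}[\rm(a)]
\item If $F'$ and $F''$ have degree $r$ at $N$, so does $F$.
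\item If $F$ has degree $r$ at $N$ and $F''$ has degree $r$ at $N-1$, then $F'$ has degree $r$ at $N$.
\item If $F$ has degree $r$ at $N$ and $F'$ vanishes in ranks $\ge N$, then $F''$ has degree $r$ at $N$.
\item If $F$ has degree $r$ at $N$, then $\Si F$ has degree $r$ at $N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) follow from Lemma~\ref{criterion} and the long exact sequence for $\LD^j$. Part (d) is \cite[Lem.~4.13]{RWW}, with the same proof. The elements $b_{n+1}$ define an automorphism of $\Si^2F$ taking $\Si\s_F$ to $\s_{\Si F}$, so $\Si$ commutes with $\kappa$ and $\De$ up to isomorphism.
\end{proof}

Two consequences will be used repeatedly. Let $F$ have degree $r\ge0$ at $N\ge0$.
\begin{enumerate}
\item[{\bf(T1)}] The image $\widetilde F$ of $\s^N:F\to\Si^NF$ agrees with $F$ in ranks $\ge N$, has degree $r$ at $N$, and satisfies $\kappa\widetilde F=0$. This follows from (c) and (d).
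\item[{\bf(T2)}] If $\kappa F=0$, the cokernel $\Si^pF/F$ of $\s^p$ has degree $r-1$ at $N-1$. Indeed, it is an iterated extension of the systems $\Si^a\De F$ with $0\le a<p$.
\end{enumerate}

For $FI$-modules, the next result belongs to the regularity theory of \cite{CE,CMNR}; see also \cite{Bah}.

\begin{prop}\label{saturate}
If $F$ has degree $r\ge0$ at $N\ge0$, then $F$ agrees in ranks $\ge N$ with a system of degree $r$ at $2r+1$.
\end{prop}

\begin{proof}
By (T1) we may assume that $\kappa F=0$. Then $I=\Si^NF$ has degree $r$ at $0$. By (T2), $J=\Si^N(I/F)$ has degree $r-1$ at $0$, and $I/F\to J$ is injective in ranks $\ge N$. So $F$ agrees in these ranks with the kernel of $I\to J$. It therefore suffices to prove the following.

\smallskip
{\em If $I$ has degree $r$ at $0$ and $J$ has degree $r-1$ at $0$, then the kernel $Z$ of any morphism $f:I\to J$ has degree $r$ at $2r+1$.}
\smallskip

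For $r=0$ we have $J=0$, so assume $r\ge1$. Let $Z_1$ be the kernel of $\De f$ and let $T=\kappa(\operatorname{coker}f)$. As $\kappa$ vanishes on $I$, on $J$ and on their subsystems, the snake lemma gives an exact sequence
$$0\to\De Z\to Z_1\to T\to0.$$
By induction $Z_1$ has degree $r-1$ at $2r-1$, so $\De^rZ_1$ vanishes in ranks $\ge r-1$. The structure maps of $T$ are zero, so $\De^rT=\Si^rT$, and this is a quotient of $\De^rZ_1$. Hence $T$ vanishes in ranks $\ge2r-1$. By Lemma~\ref{ses}\,(b), $\De Z$ has degree $r-1$ at $2r$. Since $\kappa Z=0$, the claim follows.
\end{proof}

\section{Destabilising a coefficient system}\label{sec:destab}

We now show that the spaces of destabilisations remain highly acyclic when they are given coefficients in a system of finite degree.

We need the braids
$$\delta^m_j=b_{m+j}\cdots b_{m+1},\qquad \epsilon^m_p=b_{m+1}\cdots b_{m+p},\qquad \gamma^m_{p,q}=\delta^m_q\delta^{m+1}_q\cdots\delta^{m+p-1}_q,$$
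all of which centralise $G_m$. The last one passes a block of $p$ strands across a block of $q$ strands. It equals $\epsilon_p^{m+q-1}\cdots\epsilon_p^{m}$, and it satisfies
\begin{equation}\label{block}
\begin{aligned}
\gamma^m_{p,q}\,b_{m+a}&=b_{m+q+a}\,\gamma^m_{p,q}&&(1\le a<p),\\
\gamma^m_{p,q}\,b_{m+p+a}&=b_{m+a}\,\gamma^m_{p,q}&&(1\le a<q).
\end{aligned}
\end{equation}
Consequently
\begin{align}
\gamma^m_{p,q}\,\delta^m_j&=\delta^m_{q+j}\,\gamma^{m+1}_{p-1,q}&&(0\le j<p),\label{g1}\\
\gamma^m_{p,q}\,\delta^{m+p}_j&=\delta^m_j\,\gamma^{m+1}_{p,q-1}\,\epsilon^m_p&&(0\le j<q).\label{g2}
\end{align}

For $0\le p\le n$ and $m=n-p$, a {\em simplex of length $p$} is a coset $\tau=gG_m$ in $G_n/G_m$. Its faces are $d_j\tau=g\delta^m_jG_{m+1}$ for $0\le j<p$. These are the $(p-1)$-simplices of $W_n(A,X)_\bullet$ with their usual faces, together with an augmentation in length $0$; see the proof of \cite[Thm.~3.1]{RWW}.

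For a system $F$, let $F(\tau)$ be the summand $g\ot F_m$ of $\Z[G_n]\ot_{G_m}F_m$, and put
$$C_p(F)_n=\bigoplus_\tau F(\tau)=\Z[G_n]\ot_{G_m}F_m,\qquad d_j(g\ot v)=g\delta^m_j\ot\s v.$$
The face identities hold because $\delta^m_j\delta^{m+1}_i=\delta^m_i\delta^{m+1}_{j-1}b_{m+1}$ for $i<j$. With the differential $d=\sum(-1)^jd_j$ we obtain a complex $C(F)_n$ of $G_n$-modules. Up to indexing, it is the central stability complex of \cite{Pat}.

From now on we assume:
\begin{itemize}
\item[{\bf(W)}] $w:\N\to\N$ is a strictly increasing function such that $H_e(C(\Z)_n)=0$ whenever $n>w(e)$.
\end{itemize}
Under the hypothesis of Theorem~\ref{main} we may take $w(0)=0$ and $w(e)=k(e-1)+1$ for $e\ge1$. For the symmetric groups $\fS_n$ and the braid groups $\beta_n$ the space $W_n$ is $(n-2)$-connected \cite[\S5.1, \S5.6.2]{RWW}, so we may take $w(e)=e$.

\begin{thm}\label{vanishing}
If $F$ has degree $r$ at $N$, then $H_e(C(F)_n)=0$ whenever $n>w(e)+r$ and $n\ge N+e$.
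\end{thm}

\begin{proof}
If $F$ vanishes in ranks $\ge N$, then $C_e(F)_n=0$ for $n\ge N+e$. This proves the case $r=-1$. By (T1) and the exactness of $C(-)_n$, it also lets us assume that $\kappa F=0$ in the inductive step $r\ge0$.

For a simplex $\tau=gG_m$ of length $p+q$, let $\tau|_q=g\gamma^m_{p,q}G_{m+p}$ be its front face of length $q$, obtained by applying $d_q$ a total of $p$ times. Put
$$D_{p,q}=\bigoplus_{\tau\text{ of length }p+q}F(\tau|_q),\qquad D'_{p,q}=\bigoplus_{\tau\text{ of length }p+q}F(\tau).$$
Both are double complexes with total differential $\sum(-1)^jd_j$. Here the faces with $j<q$ lower $q$ and the faces with $j\ge q$ lower $p$. In $D$, the latter act as the identity on the coefficients. The maps $F(\tau)\to F(\tau|_q)$ define a morphism $D'\to D$.

\smallskip\noindent
(a) {\em $C(F)_n$ is a retract of $D'$.} It is the column $p=0$. The map which is the identity $D'_{p,q}\to C_{p+q}(F)_n$ in each bidegree is a chain map retracting onto it.

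\smallskip\noindent
(b) {\em $H_e(D)=0$.} The $q$th row is a direct sum over the simplices $\upsilon=gG_{n-q}$ of length $q$. The simplices with front face $\upsilon$ are the cosets $gh(\gamma^m_{p,q})^{-1}G_m$ with $h\in G_{n-q}/G_m$. By \eqref{g1}, the face $d_{q+j}$ acts on them by replacing $h$ with $h\delta^m_j$. So the summand is $C(\Z)_{n-q}\ot F(\upsilon)$, up to the sign of the differential. For $q\le e$ we have $n-q>w(e)-q\ge w(e-q)$, so the summand is acyclic in degrees $\le e-q$.

\smallskip\noindent
(c) {\em $D'\to D$ is injective, and $H_{e+1}(D/D')=0$.} The structure map of $\Si^pF$ in rank $m$ is $\epsilon^m_p\s$. By \eqref{g2}, sending $g\ot v$ to the element $g\gamma^m_{p,q}\ot v$ of the summand indexed by $gG_m$ is an isomorphism of complexes
$$\Ind_{G_{n-p}}^{G_n}C(\Si^pF)_{n-p}\cong D_{p,*}.$$
The column $D'_{p,*}$ is $\Ind_{G_{n-p}}^{G_n}C(F)_{n-p}$, and it maps to $D_{p,*}$ by $\s^p$. So $D'\to D$ is injective, and the columns of $D/D'$ are induced from $C(\Si^pF/F)_{n-p}$ for $p\ge1$.

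By (T2), $\Si^pF/F$ has degree $r-1$ at $N-1$. For $1\le p\le e+1$ we have
$$n-p>w(e+1-p)+r-1,\qquad n-p\ge(N-1)+(e+1-p).$$
By induction the $p$th column has no homology in degree $e+1-p$, which proves (c).

\smallskip
By (b) and (c) we have $H_e(D')=0$, and (a) finishes the proof.
\end{proof}

\section{Comparison with the braid groups}\label{sec:braid}

In this section we build the relative homology of the groups $G_n$ out of the complexes $C(-)_n$ and the relative homology of the braid groups.

Fix a homomorphism $\chi:G_\infty\to\La^\times$, and write $M^\chi$ for the twist of a module $M$ by $\chi$. The $b_j$ are all conjugate, so they have a common value $t=\chi(b_j)$. We fix $c\in\{2,3\}$, where
$$c=2\text{ is allowed only if $t^2-t+1$ is invertible in $\La$.}$$
A system $F$ restricts to a system for the braid groups, of the same degree. We write
$$\Rel^F_i(n)=H_i(G_{n+1},G_n;F^\chi_{n+1},F^\chi_n),\qquad B^F_i(n)=H_i(\beta_{n+1},\beta_n;F^\chi_{n+1},F^\chi_n),$$
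and $B^F_i(-1)=H_i(\beta_0;F_0)$.

\subsection{The Salvetti resolution}
Let $S_{a,a'}=\sum_u(-1)^{\ell(u)}T_u\in\Z[\beta_{a+a'}]$. Here $u$ runs over the shortest representatives of the cosets in $\fS_{a+a'}/(\fS_a\times\fS_{a'})$, and $T_u$ is the positive braid lifting $u$. Write $x^{[m]}$ for the image of $x$ under $b_j\mapsto b_{m+j}$. Then $S_{1,p-1}^{[m]}=\sum_{j<p}(-1)^j\delta_j^m$, and additivity of lengths gives
\begin{equation}\label{coass}
S_{a+a',a''}\,S_{a,a'}=S_{a,a'+a''}\,S^{[a]}_{a',a''}.
\end{equation}

Let $\Sal_\ell$ be the free $\Z[\beta_\ell]$-module on the symbols $[a_1|\cdots|a_s]$ with $a_u\ge1$ and $\sum a_u=\ell$. Think of a symbol as a division of $\ell$ points on a line into consecutive blocks. A {\em link} is a pair of adjacent points in the same block, and the degree of a symbol is its number of links.

{\em Cutting} a link divides a block into two, of sizes $a'$ and $a''$. The resulting symbol is given the coefficient $(-1)^\nu S_{a',a''}$, where $\nu$ is the number of links to the left of the cut and $S_{a',a''}$ is placed on the strands of the block. The differential is the sum of all cuts. By \cite{Sal,DS}, $\Sal_\ell$ is a free resolution of the trivial module $\Z$. Appending a block $[1]$ gives a chain map $\Sal_\ell\to\Sal_{\ell+1}$ covering the identity of $\Z$.

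\begin{lem}\label{constant}
For the constant system $\La$, we have $B_j^\La(\ell)=0$ for $\ell\ge cj$.
\end{lem}

\begin{proof}
These groups are computed by the mapping cone of $\Sal_\ell\ot_{\beta_\ell}\La^\chi\to\Sal_{\ell+1}\ot_{\beta_{\ell+1}}\La^\chi$. This cone is obtained by base change from a finite free complex over $\Z[t^{\pm1}]$, in which we invert $t^2-t+1$ if $c=2$. By Nakayama's lemma we may therefore assume that $\La$ is a field.

Now $S_{a,a'}$ acts as the Gaussian binomial coefficient at $q=-t^{-1}$. So $\bigoplus_\ell\Sal_\ell\ot_{\beta_\ell}\La^\chi$ is the cobar complex computing $\Ext_\Gamma(\La,\La)$, where $\Gamma$ is the algebra with basis $x_0,x_1,\dots$ and product $x_ax_{a'}=\binom{a+a'}{a}_qx_{a+a'}$; see \cite{Mar,Cal}. A class in $\Ext^s$ of weight $\ell$ lies in $H_{\ell-s}(\beta_\ell)$, and we say that it has bidegree $(\ell,\ell-s)$. Stabilisation is multiplication by the class $\s$ dual to $x_1$. We must show that the homology of the cone on $\s$ lies in bidegrees $(\ell,j)$ with $\ell\le cj$.

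Let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}=0$. If there is no such $e$, then $\Gamma=\La[x_1]$ and $\Ext$ is exterior on $\s$. The cone then has homology in bidegrees $(0,0)$ and $(2,1)$.

Otherwise $\Gamma\cong\La[x_1]/(x_1^e)\ot\Gamma'$, where $\Gamma'$ is a divided power algebra on $x_e$. As $\Gamma'$ is generated in weights $\ge2$, its $\Ext$ lies in bidegrees with $\ell\le2j$. It remains to consider the first factor.
\begin{itemize}
\item If $e=2$, its $\Ext$ is $\La[\s]$, and the cone on $\s$ is $\La$.
\item If $e\ge3$, its $\Ext$ is exterior on $\s$ and polynomial on a class of bidegree $(e,e-2)$. The cone has homology in bidegrees $a(e,e-2)$ and $a(e,e-2)+(2,1)$ for $a\ge0$.
\end{itemize}
These bidegrees satisfy $\ell\le3j$, and they satisfy $\ell\le 2j$ unless $e=3$. Finally, $e=3$ exactly when $t^2-t+1=0$.
\end{proof}

\subsection{A spectral sequence}
The resolution in the next proof is a cobar construction of the kind used for braid groups in \cite{ETW}.

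\begin{prop}\label{ss}
Let $V$ and $E$ be systems and $n\ge0$. There is a spectral sequence converging to $\Rel_*^{V\ot_\La E}(n)$, whose first page is
$$\bigoplus_{\mu=0}^{n+1}H_*\big(G_\mu;C(V)_\mu\ot_\La Y_\mu\big)$$
and whose differentials decrease $\mu$. Here $Y_\mu$ is a non-negatively graded complex of $\La[G_\mu]$-modules with
$$H_j(Y_\mu)\cong B_j^{\Si^\mu E}(n-\mu).$$
It is free over $\La$ if $E=\La$.
\end{prop}

\begin{proof}
Let $R_n$ be the direct sum of one copy of $\Z[G_n]\ot_{G_m}V_m$ for each symbol $[p|a_1|\cdots|a_s]$ with $m,p\ge0$, $a_u\ge1$ and $m+p+\sum a_u=n$. The symbol divides the points $m,m+1,\dots,n$ into blocks. The first block consists of the marker $m$ together with $p$ further points, so it has $p$ links. The degree is again the number of links.

Let $\partial$ be the sum of all cuts, where the coefficient of a cut multiplies $g\in G_n$ on the right. The marker is not counted in the size of a block, and $S_{0,p}=1$. Let
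$$d\big(g\ot v\,[p|a_1|\cdots]\big)=gS^{[m]}_{1,p-1}\ot\s v\,[p-1|a_1|\cdots],$$
which is to be read as $0$ when $p=0$. This is the differential of $C(V)_{m+p}$, so $d^2=0$. Operations on different blocks commute, and \eqref{coass} applies to two operations on the same block. With the sign rule for cuts, this gives $\partial^2=0$ and $\partial d+d\partial=0$. We give $R_n$ the differential $\partial-d$.

Define $R_n\to V_n$ in degree $0$ by $g\ot v\,[0|1|\cdots|1]\mapsto g\s^{n-m}v$. This is a chain map, because $1-b_j$ kills $\s^{n-m}v$ for $m<j<n$. To see that it is a quasi-isomorphism, filter $R_n$ by $m$. The piece $m=n$ is a subcomplex which maps isomorphically to $V_n$. For $m<n$, cutting the link at the marker is a bijection from the symbols with $p\ge1$ to those with $p=0$, and it has coefficient $1$. So these graded pieces are contractible. The same argument applies after tensoring with $E_n$.

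Appending a block $[1]$ gives a chain map $R_n\to R_{n+1}$ covering $\s$. We may therefore compute $\Rel_*^{V\ot E}(n)$ using the coefficients $R_n\ot E_n^\chi\to R_{n+1}\ot E_{n+1}^\chi$.

Now filter by $\mu=m+p$. It is lowered by the cuts in the first block, and preserved by the other cuts, by $d$, and by appending a block. Up to the sign of $d$, the graded pieces of $R_n$ are
$$\Z[G_n]\ot_{G_\mu\times\beta_{n-\mu}}\big(C(V)_\mu\ot\Sal_{n-\mu}\big),$$
where $\beta_{n-\mu}$ maps to $G_n$ by $b_j\mapsto b_{\mu+j}$. This map need not be injective, but $\Sal_{n-\mu}$ is free over $\beta_{n-\mu}$. So Shapiro's lemma applies and gives the stated first page, with
$$Y_\mu=\operatorname{Cone}\big(\Sal_{n-\mu}\ot_{\beta_{n-\mu}}E^\chi_n\longrightarrow\Sal_{n+1-\mu}\ot_{\beta_{n+1-\mu}}E^\chi_{n+1}\big)$$
and $\Sal_{-1}=0$.

It remains to identify $H_*(Y_\mu)$. By \eqref{block}, multiplication by $\gamma^0_{\mu,\ell}$ on $E_{\mu+\ell}$ carries the action of $b_{\mu+a}$ to that of $b_a$ for $1\le a<\ell$. Since $\gamma^0_{\mu,\ell+1}=\epsilon^\ell_\mu\gamma^0_{\mu,\ell}$, it also carries $\s$ to the structure map of $\Si^\mu E$.
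\end{proof}

We will apply this together with the following consequence of the K\"unneth spectral sequence.
\begin{itemize}
\item[$(*)$] Suppose that $C(V)_\mu$ or $Y_\mu$ is free over $\La$. If $C(V)_\mu$ is acyclic in degrees $<e$ and $Y_\mu$ is acyclic in degrees $\le i-e$, then the $\mu$th summand vanishes in total degree $i$.
\end{itemize}

\section{The stability theorem}\label{sec:proof}

We can now state the general form of our main result. Put
$$w_c(i)=\max_{0\le e\le i}\big(w(e)+c(i-e)\big).$$

\begin{thm}\label{general}
Assume {\rm(W)}, and let $F$ be a system of degree $r\ge0$ at $N\ge0$. Then $\Rel^F_i(n)=0$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $n\ge\max(w_c(i)+r,\ ci+N-1)$;
\item $n\ge\max(N,\ w_c(i)+r,\ ci+2r)$;
\item $c=2$ and $n\ge\max(N,\ w_2(i)+r,\ 2i+\lceil3r/2\rceil)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
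Apply Proposition~\ref{ss} with $V=F$ and $E=\La$. Fix $\mu$, and let $e$ be the lowest degree in which $C(F)_\mu$ has homology. If there is no such $e\le i$, the $\mu$th summand vanishes in degree $i$. Otherwise Theorem~\ref{vanishing} gives
$$\mu\le\max(w(e)+r,\ N+e-1).$$
The inequality in (a) then implies $n-\mu\ge c(i-e)$. By Lemma~\ref{constant}, $Y_\mu$ is acyclic in degrees $\le i-e$, so $(*)$ proves (a).

The group $\Rel^F_i(n)$ depends only on $F$ in ranks $n$ and $n+1$. So (b) follows from (a) and Proposition~\ref{saturate}.
\end{proof}

For (c) we first treat the braid groups, keeping track of all shifts of $F$. Put
$$\theta_p(r)=\max(r,\ \lceil3r/2\rceil-p).$$

\begin{prop}\label{braid}
Let $c=2$, and let $F$ be a system for the braid groups of degree $r\ge0$ at $N$. Then for all $p\ge0$,
$$B_i^{\Si^pF}(n)=0\qquad\text{for }n\ge\max\big(N-p,\ 2i+\theta_p(r)\big).$$
\end{prop}

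\begin{proof}
We may assume that $N\ge0$. The statement involves $F$ only in ranks $\ge N$, so by (T1) we may also assume that $\kappa F=0$.

If $p\ge N$, then $\Si^pF$ has degree $r$ at $0$. The claim then follows from Theorem~\ref{general}\,(a), since $w_2(i)=2i$ for the braid groups. If $r=0$, then $\Si^pF\to\Si^{p+1}F$ is an isomorphism in ranks $\ge N-p$, so the claim holds for all $p$. We proceed by induction on $r\ge1$, and for fixed $r$ by descending induction on $p$. Let $n$ be in the stated range.

\medskip\noindent
{\bf The case $p\ge1$.} Naturality of $\s$ gives a morphism of short exact sequences
$$\begin{CD}
0@>>>F@>{\s_F}>>\Si F@>>>\De F@>>>0\\
@.@V{\s_F}VV@VV{\s_{\Si F}}V@VV{\s_{\De F}}V\\
0@>>>\Si F@>{\Si\s_F}>>\Si^2F@>>>\Si\De F@>>>0.
\end{CD}$$
Apply $\Si^{p-1}$ to this diagram, and let $\partial$ and $\partial'$ be the connecting maps of the two rows on $B_*(n)$. The left vertical map is also the first map of the top row. Hence
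\begin{equation}\label{key}
\partial'\circ(\s_{\De F})_*=(\s_F)_*\circ\partial=0.
\end{equation}

The map $\Si^{p-1}\s_{\De F}$ is injective in ranks $\ge N-p$, and its cokernel is $\Si^{p-1}\De^2F$. We claim that
$$B_{i+1}^{\Si^{p-1}\De^2F}(n)=0.$$
Indeed, $\De^2F$ has degree $r-2$ at $N-2$. For $r=1$ the coefficients therefore vanish. For $r\ge2$ the claim follows by induction, because
$$2(i+1)+\theta_{p-1}(r-2)=2i+\theta_p(r).$$

So $(\s_{\De F})_*$ is surjective in degree $i+1$, and \eqref{key} shows that $\partial'$ is zero in that degree. It follows that $B_i^{\Si^pF}(n)$ injects into $B_i^{\Si^{p+1}F}(n)$. The latter group vanishes by descending induction, as $\theta_{p+1}(r)\le\theta_p(r)$.

\medskip\noindent
{\bf The case $p=0$.} Apply Proposition~\ref{ss} to the braid groups, with $E=F$ and with $V$ equal to $\La$ in rank $0$ and zero in all other ranks. As $n\ge1$, the spectral sequence converges to zero.

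The complex $C(V)_\mu$ is $\La[\beta_\mu]$ placed in degree $\mu$. So the $\mu$th summand in total degree $j$ is $B_{j-\mu}^{\Si^\mu F}(n-\mu)$. For $\mu=0$ and $j=i$ this is $B_i^F(n)$, which supports no differentials. It is therefore enough to show that
$$B_{i+1-\mu}^{\Si^\mu F}(n-\mu)=0\qquad\text{for }1\le\mu\le i+1.$$
Since $r\ge1$, we have $\theta_\mu(r)\le\theta_0(r)-1$. Therefore
$$n-\mu\ge2i+\theta_0(r)-\mu\ge2(i+1-\mu)+\theta_\mu(r).$$
Also $n-\mu\ge N-\mu$, so the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\,{\rm(c)}]
Apply Proposition~\ref{ss} with $V=\La$ and $E=F$. Fix $\mu$, and let $e$ be the lowest degree in which $C(\Z)_\mu$ has homology. As before we may assume that $e\le i$. Then $\mu\le w(e)$, and the inequality in (c) gives
$$n-\mu\ge N-\mu,\qquad n-\mu\ge2(i-e)+r,\qquad n-\mu\ge2(i-e)+\lceil3r/2\rceil-\mu.$$
By Proposition~\ref{braid}, $Y_\mu$ is acyclic in degrees $\le i-e$. Now apply $(*)$.
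\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{comm}]
For $w(0)=0$ and $w(e)=k(e-1)+1$, we have $w_c(i)=\max(ci,\ k(i-1)+1)$.

For (i), take $\La=\Z$, $\chi=1$ and $c=2$, and use parts (a) and (c) of Theorem~\ref{general}. For (ii), take $\La=\Z G_\infty^{ab}$ with the tautological character and $c=3$, so that $F_n^\chi=F_n^\circ$, and use parts (a) and (b). If $t^2-t+1$ acts invertibly, we may invert it in $\La$ and take $c=2$.

For $n>k$, the map $G_n^{ab}\to G_\infty^{ab}$ is an isomorphism \cite[Thm.~3.1]{RWW}. By Shapiro's lemma, the corollary is then part (ii) for the functor $F\ot\Z G_\infty^{ab}$. If $\C$ is symmetric, then $t^2=1$ and $(t^2-t+1)(2+t)=3$.
\end{proof}

\section{Examples}\label{sec:examples}

This section contains three families of examples. The first two account for the three terms in the range of Theorem~\ref{main}, and the third proves Theorem~\ref{conj}.

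\subsection{Symmetric groups}\label{sec:sym}
Let $\C=FI$, so that $G_n=\fS_n$ and the connectivity hypothesis holds for every $k\ge2$. For $c=2$ we take $\La=\F_2$ and $\chi=1$. For $c=3$ we take $\La=\F_3$ and $\chi=\sgn$.

Let $\rho\ge r$, and let $F$ be an $FI$-module of degree $r$ at $\rho+1$. Theorem~\ref{general}\,(a) gives
\begin{equation}\label{upper}
\Rel_i^F(n)=0\qquad\text{for }n\ge ci+\rho.
\end{equation}
We call $F$ {\em extremal of type $(r,\rho)$} if, in addition, $\Rel^F_i(ci+\rho-1)\ne0$ for all $i\ge1$.

\begin{prop}\label{extremal}
Extremal modules of type $(r,\rho)$ exist whenever $0\le r\le\rho\le\lceil(c+1)r/2\rceil$. For $\rho=r$ there is one which has degree $r$ at $0$.
\end{prop}

\begin{proof}
We use two classical computations \cite{Nak}, \cite[Ch.~I]{CLM}.
\begin{itemize}
\item The ring $\bigoplus_nH_*(\fS_n;\F_2)$ is polynomial on $\s\in H_0(\fS_1)$, a class in $H_1(\fS_2)$, and further generators of even rank.
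\item The ring $\bigoplus_nH_*(\fS_n;\F_3^{\sgn})$ is a tensor product of exterior and polynomial algebras. Among its generators are the exterior class $\s$ and a polynomial class in $H_1(\fS_3;\F_3^{\sgn})$.
\end{itemize}
Taking powers of the classes in $H_1$ shows that the constant module $\La$ is extremal of type $(0,0)$. For $c=2$ we also see that $\Rel_*^\La(n)=0$ when $n$ is even.

\smallskip
For an $FI$-module $F$, let $K_jF(S)=\bigoplus_TF(S\smallsetminus T)$, the sum being over the subsets $T\subset S$ of size $j$. We have $\kappa K_jF=K_j\kappa F$ and $\De K_jF=K_{j-1}F\op K_j\De F$. By induction, if $F$ has degree $r$ at $N$, then $K_jF$ has degree $r+j$ at $N+j$. In particular $K_1^r\La$ has degree $r$ at $0$. Shapiro's lemma gives $\Rel_*^{K_1F}(n)=\Rel^F_*(n-1)$.

Let $F'$ be the kernel of the sum map $K_1F\to F$. For $c=2$, let $F^+$ be the kernel of the sum map $K_2F\to K_1F$. Evaluated on a set with $n$ elements, these maps are the last two differentials of $(\LD^nF)_0$.

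Suppose now that $F$ has degree $r$ at $\rho+1$, where $\rho\ge r$. By Lemma~\ref{criterion}, $K_1F\to F$ is onto in ranks $\ge\rho+1$, and $K_2F\to F'$ is onto in ranks $\ge\rho+2$. Apply Lemma~\ref{ses}\,(b), first to the image and then to the kernel of each of these maps. We find that $F'$ has degree $r+1$ at $\rho+3$, and that $F^+$ has degree $r+2$ at $\rho+4$. Moreover, Shapiro's lemma identifies the map induced by $K_1F\to F$ with stabilisation, so
\begin{equation}\label{shapiro}
H_i(\fS_n;(F'_n)^\chi)\cong\Rel^F_{i+1}(n-1)\qquad\text{for }n>\rho.
\end{equation}

Let $F$ be extremal of type $(r,\rho)$. We make four observations.

\smallskip\noindent
(1) {\em $K_1F$ is extremal of type $(r+1,\rho+1)$.} This is clear from the above.

\smallskip\noindent
(2) {\em If $c=3$, then $F'$ is extremal of type $(r+1,\rho+2)$.} Let $n=3i+\rho+3$. The group \eqref{shapiro} is non-zero. Double stabilisation is zero on sign-twisted homology with $\F_3$-coefficients: conjugating by the transposition of the two new points shows that it equals its own negative. So one of $\Rel_i^{F'}(n-2)$ and $\Rel_i^{F'}(n-1)$ is non-zero. The second vanishes by \eqref{upper}.

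\smallskip\noindent
(3) {\em If $c=2$, then $\La'$ is extremal of type $(1,2)$.} For $F=\La$, the group \eqref{shapiro} is zero for $n=2i+1$ and non-zero for $n=2i+2$.

\smallskip\noindent
(4) {\em If $c=2$, then $F^+$ is extremal of type $(r+2,\rho+3)$.} Let $n=2i+\rho+2$, and consider
$$\Rel_{i+1}^{K_2F}(n)\longrightarrow\Rel_{i+1}^{F'}(n)\longrightarrow\Rel_{i+1}^{K_1F}(n).$$
The last group is $\Rel_{i+1}^F(n-1)$, which is non-zero. The second map is onto, because $\Rel^F_{i+1}(n)=0$ by \eqref{upper}.

On the other hand, the composite is zero. Indeed, $K_2F\to K_1F$ factors through the map $K_2F\to K_1K_1F$ which lists both orderings of $T$. By Shapiro's lemma and the K\"unneth theorem, this induces
$$\operatorname{tr}\ot\operatorname{id}:H_*(\fS_2;\F_2)\ot\Rel^F_*(n-2)\longrightarrow\Rel^F_*(n-2),$$
where $\operatorname{tr}$ is the transfer to the trivial subgroup. That transfer is zero. So the first map is not onto, and hence $\Rel_i^{F^+}(n)\ne0$.

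\smallskip
Now write $\rho=r+a$. If $c=3$, start from $\La$, apply (2) $a$ times and (1) $r-a$ times. If $c=2$ and $2a\le r$, start from $\La$, apply (4) $a$ times and (1) $r-2a$ times. The remaining case is $c=2$ and $2a=r+1$. Here we start from $\La'$ and apply (4) $a-1$ times.
\end{proof}

\subsection{Semidirect products}\label{sec:semi}
Let $L$ be a functor from $FI$ to groups and injective homomorphisms, with $L(\varnothing)=1$. Suppose that $L(S)$ and $L(S')$ commute in $L(S\sqcup S')$. Then the groups
$$G(S)=L(S)\rtimes\fS(S)$$
form a symmetric monoidal groupoid under disjoint union. It satisfies cancellation, has no zero divisors, and has injective stabilisation maps. By \cite[Prop.~1.7, Prop.~1.8, Thm.~1.10]{RWW} it is the underlying groupoid of a symmetric monoidal homogeneous category $\C_L$, which has a functor to $FI$.

We always take $X$ to be a point. For $S=A\op X^{\op n}$, a simplex of $W_n(A,X)_\bullet$ is a non-empty injective word $u$ in $S$ together with a coset in $L(S)/L(S\smallsetminus u)$.

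\begin{prop}\label{slope}
For $k\ge2$, $r\ge0$ and $i\ge1$, there is an example satisfying the hypotheses of Theorem~\ref{main}\,{\rm(i)}, with $F$ of degree $r$ at $0$, in which $\Rel_i^F(k(i-1)+r)\ne0$.
\end{prop}

\begin{proof}
Let $L(S)$ be the free abelian group on the pairs $(j,T)$, where $1\le j\le i$ and $T\subset S$ has $k$ elements. Let $A$ be a set with $k-1$ elements, so that $|S|=n+k-1$.

We first check the connectivity hypothesis. Give $M=L(S)\ot\mathbb{R}$ its unit cubical structure. The {\em support} of a cube is the union of the sets $T$ occurring among its directions. Let $M_U$ be the union of the cubes with support contained in $U$. Its components are affine subspaces, and they are indexed by $L(S)/L(U)$. Hence $|W_n(A,X)_\bullet|$ is homotopy equivalent to the realisation $W$ of the semi-simplicial space $\coprod_uM_{S\smallsetminus u}$.

Consider the projection $W\to M$. Over an open $j$-cube with support $U$, its fibre is the complex $I$ of injective words on $m=|S\smallsetminus U|$ letters, which is $(m-2)$-connected. So the mapping cylinder is built from $W$ by attaching, for each cube, a cone on the $(j+m-2)$-connected space $S^{j-1}*I$. Since $|U|\le kj$, we have $j+m\ge|S|/k$. As $M$ is contractible, the connectivity of $W$ is therefore at least
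$$\lceil|S|/k\rceil-2=\lfloor\tfrac{n-2}{k}\rfloor.$$

Let $F(S)$ be the rational vector space with basis the injective words of length $r$ in $S$. This is the pullback of $K_1^r\Q$, and it has degree $r$ at $0$. We have
$$H_i(G(S);F(S))=\Big(\textstyle\bigwedge^i(L(S)\ot\Q)\ot F(S)\Big)_{\fS(S)}.$$
For $|S|=ki+r$, consider a basis element $(1,T_1)\wedge\dots\wedge(i,T_i)\ot u$, where the $T_j$ and $u$ partition $S$. No permutation sends it to its negative, so it is non-zero in the coinvariants. The image of stabilisation is spanned by orbits of basis elements which omit a point of $S$, so it does not contain this class. The source of this stabilisation map has $|S|=ki+r-1$, that is, $n=k(i-1)+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $c=2$ for part (i) and $c=3$ for part (ii). An example for (i) is also one for (ii), with $G_\infty^{ab}$ acting trivially.

If $n_0=ci+\rho_c$, use Proposition~\ref{extremal} with $\rho=\rho_c$. The module has degree $r$ at $N$, because either $\rho_c=r$ or $\rho_c+1\le N$. If $n_0=k(i-1)+r+1$, use Proposition~\ref{slope}.

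In the remaining case $n_0=N\ge3$. Take the $FI$-module which is $\F_2$ in rank $N-1$ and zero in all other ranks. It has degree $r$ at $N$, and $\Rel_i^F(N-1)=H_{i-1}(\fS_{N-1};\F_2)\ne0$.
\end{proof}

\subsection{Stability without connectivity}
Let $P(S)$ be the set of non-empty subsets of $S$, and let $\Omega=\{0,1\}^\N$. Let $L(S)$ be the Higman--Thompson group of those homeomorphisms of $P(S)\times\Omega$ which are locally given by replacing a prefix. For $S\ne\varnothing$ it is isomorphic to Thompson's group $V$. It is therefore finitely presented and simple \cite{Hig}, and acyclic \cite{SW}.

Extension by the identity makes $L$ a functor as in Section~\ref{sec:semi}. We take $\C=\C_L$ and $A=\varnothing$, and write $L_n=L(\{1,\dots,n\})$.

\begin{lem}\label{invisible}
If $F:\C\to\La\Mod$ has degree $r$ at $N$, then $L_n$ acts trivially on $F_n$ for all $n\ge N$.
\end{lem}

\begin{proof}
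For $n\ge N$ the module $F_n$ embeds in $F_\infty=\operatorname{colim}F_n$. So it suffices to show that $L_\infty=\bigcup L_n$ acts trivially on $F_\infty$.

We first claim that, for any $FI$-module $F$ of degree $r$ at some $N$, and any disjoint transpositions $\tau_1,\dots,\tau_{r+1}$, we have
\begin{equation}\label{product}
(1-\tau_1)\cdots(1-\tau_{r+1})=0\quad\text{on }F_\infty.
\end{equation}
This is clear for $r=-1$. For $r\ge0$ we may assume that $\kappa F=0$, by (T1). Let $\tau_1$ exchange $a$ and $a'$. On $F(S\sqcup\{a,a'\})$, the map $1-\tau_1$ commutes with $\fS(S)$ and kills the image of $F(S)$. So it factors through $(\Si^2F/F)(S)$. This module has degree $r-1$ by (T2), and \eqref{product} follows by induction.

The claim applies to our $F$, regarded as an $FI$-module via $\fS(S)\le G(S)$. For any endomorphism $x$ of $F_\infty$ and any transposition $\tau$, we have
$$x-\tau x\tau=(1-\tau)x+\tau x(1-\tau).$$
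Apply this successively for $\tau_a=(a,\,2r+1+a)$, where $1\le a\le2r+1$. Each resulting term has at least $r+1$ factors $1-\tau_a$ on one side of $x$. Writing $\tau_I=\prod_{a\in I}\tau_a$, we deduce from \eqref{product} that
\begin{equation}\label{conjugates}
\sum_{I\subset\{1,\dots,2r+1\}}(-1)^{|I|}\,\tau_I\,x\,\tau_I=0.
\end{equation}

Let $T=\{1,\dots,2r+1\}$, and let $H\le L_\infty$ be the copy of $V$ supported on $\{T\}\times\Omega$. For $I\neq\varnothing$ we have $\tau_IT\ne T$, so $\tau_IH\tau_I$ commutes with $H$. By \eqref{conjugates}, every element of $H$ acts on $F_\infty$ as a linear combination of operators commuting with $H$. Thus $H$ acts through an abelian quotient, and so it acts trivially. The group $L_\infty$ is an increasing union of simple groups, hence simple. It therefore acts trivially as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
The groups $G_n=L_n\rtimes\fS_n$ are finitely presented. Let $F$ have degree $r$ at $N$. The group $L_n$ is acyclic, and every character $\chi$ is trivial on it. By Lemma~\ref{invisible}, the inclusion $\fS_n\le G_n$ therefore induces isomorphisms
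$$H_*(\fS_n;F_n^\chi)\cong H_*(G_n;F_n^\chi)\qquad(n\ge N),$$
compatibly with stabilisation. So the conclusions of Theorem~\ref{main} for the groups $G_n$ follow from those for the symmetric groups.

For $n\ge2$, the edge $gG_{n-2}$ of $W_n(A,X)_\bullet$ joins the vertices $gG_{n-1}$ and $gb_{n-1}G_{n-1}$. The set of components is thus $G_n/\langle G_{n-1},b_{n-1}\rangle$. Let $S=\{1,\dots,n\}$, and consider the action of $G_n$ on $P(S)\times\Omega$. Both $G_{n-1}$ and $b_{n-1}$ fix $\{S\}\times\Omega$ pointwise, whereas $G_n$ does not. Hence $W_n(A,X)_\bullet$ is disconnected.
\end{proof}

\end{document}
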